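# Diameter-Time Mixing of Semiclassical Szegedy Quantum Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical Szegedy walks alternate quantum evolution with a measurement and a reset. Their original analysis gave an exact solution on cycles and numerical evidence of symmetry breaking on other graphs. We solve them for every Markov chain and determine exactly when the symmetry breaks. Our main result is that, with a random quantum time and a verified reset, they mix quadratically faster than the classical walk on every bounded-degree graph of non-negative Bakry–Émery curvature. They need $\Theta(R)$ steps, where $R$ is the diameter, whereas the classical walk needs $\Omega(R^2)$. For arbitrary degree $d$ and spectral gap $\delta$, the cost on $N$ nodes is $O(d\,\delta^{-1/2}\log N)$, and the factor $d$ is necessary. Diameter-time mixing also holds on lattice domains with irregular boundaries and slowly varying weights. On vertex-transitive graphs the original reset suffices.

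## I. Introduction

Quantum walks give quadratic speedups for search [1], but much less is known about mixing [2]. A lazy symmetric random walk with $N$ nodes and spectral gap $\delta$ mixes in $O(\delta^{-1}\log N)$ steps. Richter [3] asked whether repeatedly measured quantum walks can reduce this to $O(\delta^{-1/2}\log N)$. He proved it for the continuous-time walk on periodic lattices and for the Hadamard walk on cycles. Later work treated tori with unequal sides [4], dihedral groups [5], and a quantum lift of the walk on a path [6]. Each of these results concerns one explicit family of graphs. Apers and Miclo [7] review the problem and note that speedups are known only in very restricted settings.

Ortega and Martin-Delgado [8] introduced semiclassical Szegedy walks, in which the position is measured and the state is then reset. They solved these walks on cycles. They also observed numerically that an inhomogeneous symmetric graph can acquire asymmetric transition probabilities, and used this effect to rank nodes. The walks were later applied to search [9].

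Here we extend the exact solution to all graphs and prove when symmetry breaking occurs. We then prove optimal mixing bounds under geometric hypotheses that require no knowledge of the eigenvectors. To our knowledge, no such bounds were known for measured quantum walks, in discrete or continuous time.

Our strategy is inspired by work on classical dynamics with momentum, where Bochner's formula and a divergence equation yield square-root acceleration [10, 11]. Li and Lu [6] extended that framework to quantum Markov semigroups. The main new ingredient here is a bound on a double commutator, which follows from the Bakry–Émery condition on a graph.

Section II defines the walks, and Section III gives the exact solution. Section IV reduces mixing to the choice of a test matrix. Sections V and VI construct this matrix for non-negatively curved graphs and for lattice domains. Section VII treats continuous time, and Section VIII concludes.

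## II. Semiclassical Walk Formulation

### A. Szegedy semiclassical walk

Let $G$ be a column-stochastic matrix on $N\ge2$ nodes. The proxy states and the walk operator are

$$|\psi_i\rangle=|i\rangle_1\otimes\sum_k\sqrt{G_{ki}}\,|k\rangle_2,\qquad U=S(2\Pi-1),$$

where $\Pi=\sum_i|\psi_i\rangle\langle\psi_i|$ and $S$ swaps the registers. A step from node $i$ with quantum time $t$ prepares $|\psi_i\rangle$, applies $U^t$ and measures the first register [8]. Its transition matrix is

$$G^{(t)}_{ji}=\big\|{}_1\langle j|U^t|\psi_i\rangle\big\|^2 .$$

We call this the *original walk*. Measuring the second register only shifts $t$ by one [8].

### B. Verified reset

Symmetry breaking can change the stationary distribution, which is undesirable for sampling. To prevent this, we measure the projectors $|\psi_j\rangle\langle\psi_j|$ and $1-\Pi$ instead. This amounts to undoing the proxy preparation and reading both registers. On outcome $j$ the walker moves to $j$, and on outcome $1-\Pi$ it is reset to $i$. We call this the *verified walk*. Its transition matrix $K^{(t)}$ satisfies

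$$K^{(t)}_{ji}=|\langle\psi_j|U^t|\psi_i\rangle|^2\le G^{(t)}_{ji}\qquad(j\ne i).\tag{1}$$

### C. Random quantum time

As in [3], we randomize the quantum time. Given a *scale* $s\ge1$, define $q\in(0,1)$ by $4q/(1-q)^2=9s^2$. Draw $z\in\mathbb Z$ with probability proportional to $q^{|z|}$, and set $t=|z|$. Summing geometric series gives

$$\mathbb E\,t=\frac{2q}{1-q^2}\le\frac{3s}{2},\qquad \mathbb E\cos(2tx)=\frac1{1+9s^2\sin^2x}.\tag{2}$$

A *round at scale* $s$ does nothing with probability $1/2$, and otherwise performs one step with this random time.

The *cost* of a protocol is its expected number of applications of $U$. Each round also needs $O(1)$ proxy preparations, which does not affect the upper bounds below. A protocol *mixes to accuracy* $\varepsilon\le1/4$ if, from every initial node, its output is within total variation distance $\varepsilon$ of uniform.

Throughout, $\circ$ is the entrywise product. Norms and inner products of vectors are Euclidean, and those of matrices are Hilbert–Schmidt.

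## III. Exact Solution and Symmetry Breaking

Let $D_{ij}=\sqrt{G_{ij}G_{ji}}$. Define Chebyshev polynomials of the second kind in $D$ by $W_{-2}=-1$, $W_{-1}=0$ and $W_t=2DW_{t-1}-W_{t-2}$. Those of the first kind satisfy $T_t(D)=DW_{t-1}-W_{t-2}$.

**Theorem 1: Exact solution.** For every $G$ and every $t\ge0$,

$$G^{(t)}=G\,(W_{t-1}\circ W_{t-1})-W_t\circ W_{t-2},\qquad \langle\psi_j|U^t|\psi_i\rangle=T_t(D)_{ji}.\tag{3}$$

**Proof:** Let $V=\sum_i|\psi_i\rangle\langle i|$, so that $V^\dagger V=1$ and $V^\dagger SV=D$. Then $UV=SV$ and $USV=2SVD-V$. By induction,

$$U^tV=SVW_{t-1}-VW_{t-2}.\tag{4}$$

Multiplying by $V^\dagger$ gives the second identity. Equation (4) also gives

$${}_1\langle j|U^t|\psi_i\rangle=\sum_k\Big[\sqrt{G_{jk}}\,(W_{t-1})_{ki}-\sqrt{G_{kj}}\,(W_{t-2})_{ji}\Big]|k\rangle_2 .$$

The squared norm of this vector is

$$\sum_kG_{jk}(W_{t-1})_{ki}^2-(2DW_{t-1}-W_{t-2})_{ji}\,(W_{t-2})_{ji},$$

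which is the first identity. ∎

The second identity is well known, and Ref. [7] studies its squared entries on lattices. For ergodic reversible chains, the long-time average of the first was computed by Sorci [12].

**Theorem 2: Symmetry breaking criterion.** Let $G$ be symmetric and connected, and let $t\ge1$.

(a) $G^{(t)}$ is symmetric if and only if $G$ commutes with $W_{t-1}\circ W_{t-1}$.

(b) The uniform distribution is stationary for $G^{(t)}$ if and only if $W_{t-1}^2$ has constant diagonal. This holds for all $t$ if and only if every even power of $G$ has constant diagonal.

**Proof:** Here $D=G$, and all $W_t$ are symmetric, so (a) follows by transposing (3).

Let $w$ be the diagonal of $W_{t-1}^2$, viewed as a vector. For symmetric matrices $A$ and $B$, the row sums of $A\circ B$ form the diagonal of $AB$. Since $W_tW_{t-2}=W_{t-1}^2-1$, equation (3) gives

$$G^{(t)}\mathbf 1=\mathbf 1+(G-1)w .$$

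By connectivity, the last term vanishes exactly when $w$ is constant. Finally, the polynomials $W_{t-1}^2$ are even and have degrees $0,2,4,\dots$, so they span the even polynomials. ∎

We call $G$ *even-walk-regular* if all its even powers have constant diagonal. Vertex-transitive graphs have this property.

Matrices invariant under the translations of an Abelian group commute with each other, so on such graphs the symmetry never breaks. This agrees with the observations of [8]. However, equivalence of all nodes is neither sufficient nor necessary for preserving symmetry.

* The hexagon with alternating positive weights $a\ne b$ is vertex-transitive. Writing $G=aX_1+bX_2$ in terms of its two perfect matchings gives $[G,G\circ G]=ab(b-a)[X_1,X_2]\ne0$. The symmetry breaks at $t=2$.
* On a strongly regular graph, the polynomials in $G$ are closed under $\circ$, so the symmetry never breaks. This includes the Chang graphs, which are not vertex-transitive.

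The ranking of [8] averages limiting distributions over $t$, and its convergence was observed numerically. It holds in general.

**Theorem 3: Convergence of the ranking.** Fix any $G$ and any initial distribution $p$. Let $p^{(t)}$ be the Cesàro limit of $(G^{(t)})^mp$ as $m\to\infty$. Then $M^{-1}\sum_{t=1}^Mp^{(t)}$ converges as $M\to\infty$.

**Proof:** The closure of $\{U^t\}$ is a finite union of translates of a torus. By Weyl's theorem, the sequence $U^t$ is equidistributed in it.

For $Z$ in this closure, consider the stochastic matrix with entries $\|{}_1\langle j|Z|\psi_i\rangle\|^2$. On each translate, every entry is a trigonometric polynomial. It therefore vanishes either identically or on a closed null set, so the zero pattern is locally constant outside a closed null set.

For a fixed zero pattern, the recurrent classes are fixed. Their stationary distributions and absorption probabilities solve nonsingular linear systems, so they vary continuously. The Cesàro limit is thus a bounded, almost everywhere continuous function of $Z$, and its averages along an equidistributed sequence converge. ∎

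## IV. A Variational Principle for Mixing

From now on $G$ is symmetric and connected. By (1) and (3), $K^{(t)}$ is symmetric. For a real vector $f$, define

$$\mathcal E_s(f)=\frac12\,\mathbb E\sum_{i,j}T_t(G)_{ij}^2\,(f_i-f_j)^2 ,$$

where $t$ is drawn at scale $s$. This is the Dirichlet form $\langle f,(1-K)f\rangle$ of $K=\mathbb E\,K^{(t)}$.

For a distribution $p$, put $\chi(p)=N\|p\|^2-1$. Its total variation distance from uniform is at most $\frac12\sqrt{\chi(p)}$. A round maps $p$ to $p'=(p+Kp)/2$. Since $\|Kp\|\le\|p\|$,

$$\chi(p')\le\chi(p)-\tfrac N2\,\mathcal E_s(p).\tag{5}$$

If $G$ is even-walk-regular, then $\mathbb E\,G^{(t)}$ is doubly stochastic by Theorem 2, and its Dirichlet form is at least $\mathcal E_s$ by (1). Hence (5) holds for it as well. **All upper bounds below therefore hold for the verified walk, and also for the original walk when $G$ is even-walk-regular.**

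**Theorem 4: Variational principle.** Let $F=\operatorname{diag}(f)$ and $s\ge1$. For every nonzero real matrix $Y$,

$$2\,\mathcal E_s(f)\ \ge\ \frac{\langle[G,F],Y\rangle^2}{s^{-2}\|Y\|^2+\|[G,Y]\|^2}.\tag{6}$$

**Proof:** We first show that, for $\lambda,\lambda'\in[-1,1]$ and $\omega=\lambda-\lambda'$,

$$\mathbb E\big(T_t(\lambda)-T_t(\lambda')\big)^2\ge\frac{\omega^2}{s^{-2}+\omega^2}.\tag{7}$$

Write $\lambda=\cos(\alpha+\beta)$ and $\lambda'=\cos(\alpha-\beta)$. The square in (7) equals $(1-\cos2t\alpha)(1-\cos2t\beta)$. Put $A=9s^2\sin^2\alpha$ and $B=9s^2\sin^2\beta$. By (2), its expectation is

$$1-\frac1{1+A}-\frac1{1+B}+\frac12\sum_\pm\frac1{1+9s^2\sin^2(\alpha\pm\beta)} .$$

The mean of the two numbers $\sin^2(\alpha\pm\beta)$ is at most $\sin^2\alpha+\sin^2\beta$. By convexity, the last term is at least $1/(1+A+B)$, and hence at least $1/[(1+A)(1+B)]$. The expectation is therefore at least

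$$\frac{AB}{1+A+B+AB}.$$

Now $AB=81s^4\omega^2/4$ and $1+A+B\le1+18s^2\le81s^2/4$, which proves (7).

Next, express $F$ and $Y$ in a real orthonormal eigenbasis of $G$, and put $\omega_{ab}=\lambda_a-\lambda_b$. By (7),

$$2\,\mathcal E_s(f)=\mathbb E\,\|[T_t(G),F]\|^2\ge\sum_{a,b}\frac{\omega_{ab}^2F_{ab}^2}{s^{-2}+\omega_{ab}^2}.$$

Since $\langle[G,F],Y\rangle=\sum_{a,b}\omega_{ab}F_{ab}Y_{ab}$, the Cauchy–Schwarz inequality gives (6). ∎

We thus need a matrix $Y$ that nearly commutes with $G$ and overlaps with the current $[G,F]$.

A single scale loses a factor $\log N$ in the mixing cost. The next theorem removes it by increasing the scale as the distribution spreads, in the spirit of Nash inequalities [13].

**Theorem 5: Increasing scales.** Let $a,c\in(0,1]$ and $\Lambda\ge1$. Suppose that every distribution $p$ satisfies

$$N\mathcal E_s(p)\ge c\,\chi(p)\quad\text{whenever } s\ge1\text{ and } s\ge\Lambda\min\{1,\chi(p)^{-a}\}.\tag{8}$$

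Then a fixed sequence of rounds mixes to accuracy $\varepsilon$ at cost

$$O\big(c^{-1}[\log N+\Lambda/a+\Lambda\log(1/\varepsilon)]\big).$$

**Proof:** Run stages $k=\lceil\log_2N\rceil-1,\ \lceil\log_2N\rceil-2,\dots$, stopping after the first stage with $2^k\le4\varepsilon^2$. Stage $k$ consists of $\lceil2/c\rceil$ rounds at scale

$$s_k=\max\{1,\ \Lambda\min(1,2^{-ak})\}.$$

Initially $\chi<N$, and by (5) $\chi$ never increases. While $\chi>2^k$, each round of stage $k$ multiplies $\chi$ by at most $1-c/2$. By induction, $\chi\le2^k$ at the end of stage $k$. By (2), the cost is $O(c^{-1}\sum_ks_k)$, which gives the claim. ∎

## V. Semiclassical Walks on Non-Negatively Curved Graphs

Consider a connected simple graph with maximum degree $d$ and Laplacian $(\Delta f)_i=\sum_{j\sim i}(f_j-f_i)$. Put $L=-\Delta$ and

$$G=1+\Delta/d .$$

This walk is symmetric even if the graph is irregular. On a regular graph it is the simple random walk. Let $\delta$ be the difference between the two largest eigenvalues of $G$.

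The Bakry–Émery forms [14] are

$$\Gamma(f,g)_i=\frac12\sum_{j\sim i}(f_j-f_i)(g_j-g_i),$$

$$2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(\Delta f,g)-\Gamma(f,\Delta g).$$

The graph is *non-negatively curved*, or satisfies $CD(0,\infty)$, if $\Gamma_2(f,f)_i\ge0$ for all $f$ and $i$. This is a local condition on balls of radius two.

The class contains paths and is closed under Cartesian products [15]. It contains all Abelian Cayley graphs [16], and more generally all Cayley graphs with a conjugation-invariant generating set. Indeed, on these graphs the differences $\nabla_\sigma f(x)=f(x\sigma)-f(x)$ commute with $\Delta$, so $\Gamma_2(f,f)=\frac12\sum_\sigma\Gamma(\nabla_\sigma f,\nabla_\sigma f)\ge0$.

**Theorem 6: Double commutator inequality.** On a non-negatively curved graph, every $F=\operatorname{diag}(f)$ satisfies

$$\|[\Delta,[\Delta,F]]\|^2\le\kappa\,\|\Delta f\|^2,\qquad\kappa=120\,d.\tag{9}$$

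If the graph is regular and triangle-free, and distinct nodes have at most $\mu\le d$ common neighbors, one may take $\kappa=4(\mu+1)$.

**Proof:** Write $C=[\Delta,[\Delta,F]]$, so that

$$C_{ik}=\sum_j\Delta_{ij}\Delta_{jk}(f_i-2f_j+f_k).\tag{10}$$

In particular $C_{ii}=-2(\Delta f)_i$, so the diagonal contributes $4\|\Delta f\|^2$ to $\|C\|^2$.

Put $F'=\operatorname{diag}(\Delta f)$ and $F''=\operatorname{diag}(\Delta^2f)$. We have $2\Gamma(f,g)=([\Delta,F]-F')g$. Substituting this into the definition of $\Gamma_2$ gives

$$4\Gamma_2(f,g)=\big(C-2[\Delta,F']+F''\big)g .$$

Let $B_i(f,g)=4\Gamma_2(f,g)_i$, and let $e_k$ be the indicator of node $k$. For $k\ne i$ we obtain

$$C_{ik}=B_i(f,e_k)+2[\Delta,F']_{ik}.\tag{11}$$

By hypothesis, each form $B_i$ is positive semidefinite. Summation by parts gives $\sum_iB_i(f,f)=4\|\Delta f\|^2$. Expanding the definition, with $d_i$ the degree of node $i$, gives

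$$B_i(g,g)=\sum_{j\sim i}\sum_{k\sim j}(g_k-2g_j+g_i)^2-\sum_{j\sim i}(d_i+d_j)(g_j-g_i)^2+2(\Delta g)_i^2.\tag{12}$$

If $g_i=0$ and $\|g\|=1$, the first term is at most $(\sqrt d+2\sqrt d)^2=9d$ and the last is at most $2d$. The Cauchy–Schwarz inequality for $B_i$ then yields

$$\sum_{k\ne i}B_i(f,e_k)^2=\max_{g_i=0,\ \|g\|=1}B_i(f,g)^2\le11d\,B_i(f,f).$$

The sum of these bounds over $i$ is $44d\|\Delta f\|^2$. Moreover,

$$\|[\Delta,F']\|^2=2\langle\Delta f,L\Delta f\rangle\le4d\|\Delta f\|^2 .$$

By (11), $\|C\|^2\le[4+(\sqrt{44}+4)^2d]\,\|\Delta f\|^2\le120d\|\Delta f\|^2$.

In the regular triangle-free case, (10) gives $C_{ik}=(d_k-d_i)(f_k-f_i)=0$ for adjacent nodes. At distance two, the last term of (11) vanishes. For $g$ supported at distance two from $i$, equation (12) gives $B_i(g,g)\le\mu\|g\|^2$. The same Cauchy–Schwarz argument bounds the contribution of these entries by $4\mu\|\Delta f\|^2$. ∎

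**Theorem 7: Quadratic speedup.** On a non-negatively curved graph, for $s\ge1$ and $\kappa$ as in Theorem 6,

$$\mathcal E_s(f)\ge\frac2\kappa\Big\langle f,\frac{uL}{1+uL}f\Big\rangle,\qquad u=\frac{\kappa s^2}{2d^2}.\tag{13}$$

Consequently, rounds at a single scale mix to accuracy $\varepsilon$ at cost

$$O\big(\sqrt{\kappa d/\delta}\ \log(N/\varepsilon)\big)\le O\big(d\,\delta^{-1/2}\log(N/\varepsilon)\big),$$

with absolute implied constants.

**Proof:** We may assume that $f$ is not constant. Apply Theorem 4 with $Y=[\Delta,\operatorname{diag}(g)]$. Direct summation and (9) give

$$\langle[G,F],Y\rangle=\frac2d\langle f,Lg\rangle,\qquad\|Y\|^2=2\langle g,Lg\rangle,\qquad\|[G,Y]\|^2\le\frac{\kappa}{d^2}\|Lg\|^2 .$$

Therefore

$$2\,\mathcal E_s(f)\ge\frac{4\langle f,Lg\rangle^2}{\kappa\,\langle g,(u^{-1}+L)Lg\rangle}.$$

Choosing $g=(u^{-1}+L)^{-1}f$ proves (13).

The smallest positive eigenvalue of $L$ is $d\delta$. For $s=\max\{1,\sqrt{2d/(\kappa\delta)}\}$ we have $ud\delta\ge1$, so $N\mathcal E_s(p)\ge\chi(p)/\kappa$. By (5), $O(\kappa\log(N/\varepsilon))$ rounds suffice. Each costs $O(s)$, and $\kappa s=O(\sqrt{\kappa d/\delta})$ because $\kappa\le120d$ and $\delta\le2$. ∎

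For bounded degree, this is the rate proposed in [3]. To remove the logarithm we use a theorem of Guo, Huang and Huang [17]: on a connected simple graph of maximum degree $d$ satisfying $CD(0,\infty)$, balls obey $|B(i,2\rho)|\le C_d|B(i,\rho)|$, with $C_d$ depending only on $d$.

Let $R$ be the diameter. Iterating the doubling inequality gives constants $c_0>0$ and $\nu\ge1$, depending only on $d$, such that

$$|B(i,\rho)|\ge c_0N(\rho/R)^\nu\qquad(0<\rho\le R).\tag{14}$$

**Theorem 8: Diameter-time mixing.** On a non-negatively curved graph of maximum degree $d$ and diameter $R$, a fixed sequence of rounds mixes to accuracy $\varepsilon$ at cost $O_d(R\log(1/\varepsilon))$. Every semiclassical protocol that mixes to accuracy $1/4$ has cost at least $R/8$ from some initial node. The lazy classical walk needs $\Omega_d(R^2)$ steps.

**Proof:** We first recall two standard consequences of curvature [14, 18]. Let $P_r=e^{r\Delta}$. The function $\Phi(\sigma)=P_\sigma[(P_{r-\sigma}f)^2]$ has second derivative $4P_\sigma\Gamma_2(P_{r-\sigma}f,P_{r-\sigma}f)\ge0$. Hence

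$$2r\,\Gamma(P_rf,P_rf)=r\Phi'(0)\le\Phi(r)-\Phi(0)\le\|f\|_\infty^2 .$$

Thus $P_rf$ is Lipschitz with constant $\|f\|_\infty/\sqrt r$. Apply this with $r=1/(d\delta)$ to an eigenvector of $L$ with eigenvalue $d\delta$ and $\|f\|_\infty=1$. Its oscillation is at least $1$, so

$$d\delta\ge e^{-2}R^{-2}.\tag{15}$$

Next let $h(r)$ be the largest entry of $P_r$. Each column of $P_{2r}$ is Lipschitz with constant $h(r)/\sqrt r$. One column is therefore at least $h(2r)/2$ on a ball of radius $\sqrt r\,h(2r)/(2h(r))$. That column sums to one, so the ball has at most $2/h(2r)$ nodes.

Choose $r$ so that $2r$ maximizes $\sigma^{\nu/2}h(\sigma)$ on $[0,R^2]$. Then $h(r)\le2^{\nu/2}h(2r)$, and the radius is at least $2^{-1-\nu/2}\sqrt r$. By (14), the maximum is $O_d(R^\nu/N)$. Hence there is $A\ge1$, depending only on $d$, with

$$Nh(r)\le A(R^2/r)^{\nu/2}\qquad(0<r\le R^2).\tag{16}$$

We now verify (8) with $\kappa=120d$, $a=1/\nu$ and $\Lambda=\sqrt d\,(2A)^{1/\nu}R$. Write $\chi=\chi(p)$, and note that $u\ge s^2/d$.

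If $\chi\le2A$, then $u\ge R^2$. Equations (13) and (15) give $N\mathcal E_s(p)\ge\chi/(5\kappa)$.

If $\chi>2A$, then $u\ge r:=R^2(2A/\chi)^{2/\nu}$. We use $2x/(1+x)\ge1-e^{-x}$ and $\langle p,P_rp\rangle\le h(r)$. Equations (13) and (16) give

$$N\mathcal E_s(p)\ge\frac N\kappa\langle p,(1-P_r)p\rangle\ge\frac{\chi+1-\chi/2}{\kappa}\ge\frac\chi{2\kappa}.$$

Theorem 5 now proves the upper bound, since $\log N=O_d(R)$.

For the lower bounds, take nodes $i,j$ at distance $R$. From one of them, at least half of the nodes are at distance $R/2$ or more. The walker must travel that far with probability at least $1/4$. By (3), a step with quantum time $t$ moves it at most $t$ edges, so the cost is at least $R/8$.

Finally, (14) shows that the 1-Lipschitz function $\operatorname{dist}(i,\cdot)$ has variance $\Omega_d(R^2)$. Hence $\delta=O_d(R^{-2})$, and the classical mixing time is $\Omega(1/\delta)$ [19]. ∎

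The degree dependence in Theorem 7 cannot be improved in general.

**Theorem 9: Optimality in the degree.** For all $m\ge1$ and $\ell\ge4$ there is an Abelian Cayley graph with $d=2m$ and $\delta=\Theta(\ell^{-2})$ on which mixing to accuracy $1/4$ costs

$$\Omega\big(\min\{d\,\delta^{-1/2},\ \delta^{-1}\}\big).$$

This holds for any sequence of original or verified steps, even with adaptively chosen quantum times.

**Proof:** On $\mathbb Z_\ell\times\mathbb Z_m$, join $(x,a)$ to $(x\pm1,b)$ for all $a,b$. Then $G$ is the tensor product of the walk on the $\ell$-cycle and the projector onto the uniform vector, so $\delta=1-\cos(2\pi/\ell)$. We call $x$ the layer.

Split $|x,a\rangle$ into its layer average, of squared norm $1/m$, and a remainder $v$ with $Gv=0$. By (4), $U^tVv$ is a combination of $Vv$ and $SVv$. Its first register is therefore within one layer of $x$.

It follows that the layer displacement $\xi$ of a step has $|\xi|\ge2$ with probability at most $1/m$. By (1), this holds for both walks. Also $|\xi|\le t$, and $\xi$ is symmetric by reflection.

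Let $\varphi(x)=\cos(2\pi x/\ell)$. A step with $t\ge1$ decreases the conditional expectation of $\varphi$ by at most

$$\mathbb E\Big[1-\cos\frac{2\pi\xi}\ell\Big]\le\frac{2\pi^2}{\ell^2}+\frac{2\pi t}{m\ell}\le t\Big(\frac{2\pi^2}{\ell^2}+\frac{2\pi}{m\ell}\Big).$$

Starting in layer $0$ we have $\varphi=1$, whereas accuracy $1/4$ requires $\mathbb E\varphi\le1/2$. Summing over the steps shows that the cost is $\Omega(\min\{\ell^2,m\ell\})$. ∎

The original walk with $t=1$ is the classical walk, whose lazy version costs $O(\delta^{-1}\log N)$. Theorems 7 and 9 thus determine the worst-case cost on non-negatively curved graphs up to a factor $\log N$.

## VI. Semiclassical Walks on Inhomogeneous Lattice Domains

Theorem 4 also applies to graphs with no symmetry and no curvature assumption.

Fix a dimension $n\ge2$ and a finite set $\Omega\subset\mathbb Z^n$. Let $O$ be the interior of the union of the closed unit cubes centered at the points of $\Omega$, and let $R$ be its Euclidean diameter. We assume that $O$ is a *John domain* with constant $J$. This means that every point is joined to a fixed center by a curve whose distance from $\partial O$, after arc length $\sigma$, is at least $\sigma/J$. The condition is scale invariant. It holds for bounded Lipschitz domains and also permits rough boundaries.

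Choose weights $c_k:\mathbb Z^n\to[b,1/(2n)]$ for $k=1,\dots,n$, where $b>0$. Assume that each $c_k$ changes by at most $\beta/R$ between neighboring sites. Set $G_{x,x+e_k}=G_{x+e_k,x}=c_k(x)$ when both sites lie in $\Omega$, and put the remaining probability on the diagonal.

We use the following form of Bogovskiĭ's theorem, due to Diening, Růžička and Schumacher [20]. On a bounded John domain there is a linear map $f\mapsto v$, defined on functions of mean zero, such that for every $1<\gamma<\infty$ and $f\in L^\gamma(O)$,

$$v\in W_0^{1,\gamma}(O)^n,\qquad\operatorname{div}v=f,\qquad\|\nabla v\|_\gamma\le C(n,J,\gamma)\|f\|_\gamma.\tag{17}$$

**Theorem 10: Mixing on lattice domains.** A fixed sequence of verified rounds mixes on $\Omega$ to accuracy $\varepsilon$ at cost $O(R\log(1/\varepsilon))$. The implied constant depends only on $n,J,b,\beta$.

**Proof:** Constants $C$ below depend only on these parameters. Let $p$ be a non-uniform distribution, $f=p-1/N$ and $\chi=N\|f\|^2$. Regard $f$ as constant on each cube, take $v$ from (17), and extend $v$ by zero.

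The Poincaré inequality gives $\|v\|_2\le CR\|f\|$. Now take $1/\gamma=1/2+1/(4n)$. Since $\|f\|_1\le2$, the Hölder and Sobolev inequalities give

$$\|v\|_2\le CN^{3/(4n)}\|f\|_\gamma\le CN^{1/n}\chi^{-1/(4n)}\|f\|.$$

As $N\le R^n$, we conclude that

$$\|v\|_2\le C\rho\|f\|,\qquad\rho=R\min\{1,\chi^{-1/(4n)}\}.$$

Let $\phi_k(x)$ be the flux of $v$ through the face between $x$ and $x+e_k$. It vanishes unless both sites lie in $\Omega$. By the divergence theorem,

$$\sum_k[\phi_k(x)-\phi_k(x-e_k)]=f(x).\tag{18}$$

The trace and Poincaré inequalities on a cube bound the difference between $\phi_k(x)$ and the cube average of $v_k$ by $C$ times the $L^2$ norm of $\nabla v$ on that cube. Write $\nabla$ also for differences on $\mathbb Z^n$. Summing over cubes gives $\|\nabla\phi\|\le C\|\nabla v\|_2$ and $\|\phi\|\le\|v\|_2+C\|\nabla v\|_2$. The assumptions on the weights then show that $y_k=\phi_k/c_k$ satisfies

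$$\|y\|\le C(1+\rho)\|f\|,\qquad\|\nabla y\|\le C\|f\|.\tag{19}$$

Define $Y_{x,x+e_k}=-Y_{x+e_k,x}=y_k(x)$, with all other entries zero. Summation by parts and (18) give

$$\langle[G,F],Y\rangle=-2\|f\|^2.$$

It remains to bound $[G,Y]$. Let $\hat G$ be the walk with the same weights on all of $\mathbb Z^n$. Both $\hat G$ and $Y$ are sums of $O(n)$ terms, each a multiplication operator times a shift $(Z^wg)(x)=g(x+w)$ with $|w|\le1$. For two such terms,

$$[cZ^w,yZ^{w'}]=\big\{c\,[y(\cdot+w)-y]-y\,[c(\cdot+w')-c]\big\}Z^{w+w'} .$$

Hence $\|[\hat G,Y]\|\le C(\|\nabla y\|+\|y\|/R)$.

Extend $G$ by zero outside $\Omega$. For $x\in\Omega$, column $x$ of $G-\hat G$ vanishes unless $x$ has a neighbor $x'\notin\Omega$. In that case $y_k(x')=y_k(x'-e_k)=0$ for every $k$. Every entry in row $x$ of $Y$ is then, up to sign, a difference of $y$ between neighboring sites. Thus $\|(G-\hat G)Y\|\le C\|\nabla y\|$, and transposition gives the same bound for $Y(G-\hat G)$.

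Together with (19), these estimates give $\|[G,Y]\|\le C\|f\|$. Theorem 4 now yields $\mathcal E_s(p)\ge\|f\|^2/C$ whenever $s\ge\max\{1,\rho\}$. This is (8) with $\Lambda=R$ and $a=1/(4n)$. Theorem 5 completes the proof, since $\log N\le n\log R$. ∎

The order $R$ is optimal as $R\to\infty$, by the distance argument in Theorem 8. The John condition also places a ball of radius $R/(2J)$ inside $O$. A coordinate function therefore has variance $\Omega(R^2)$, so the classical walk again needs $\Omega(R^2)$ steps.

## VII. Comparison with the Continuous-Time Approach

The measured walks of [3, 21] have transition probabilities $|\langle j|e^{-iGt}|i\rangle|^2$. These are symmetric, so no verification is needed. If $t$ is exponential with mean $s$, their Dirichlet form is

$$\frac12\,\mathbb E\,\|[e^{-iGt},F]\|^2=\sum_{a,b}F_{ab}^2\,\mathbb E(1-\cos\omega_{ab}t)=\sum_{a,b}\frac{\omega_{ab}^2F_{ab}^2}{s^{-2}+\omega_{ab}^2}.$$

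This is the expression bounded in the proof of Theorem 4. The upper bounds of Theorems 7, 8 and 10 therefore hold in continuous time too, with cost measured by the total evolution time.

In fixed dimension, Theorem 8 recovers Richter's linear bound on tori and extends it to arbitrary side lengths and arbitrary generating sets of bounded size. It also gives the same bound in discrete time for the original walk of [8]. In growing dimension $n$, Richter's bound $O(\ell n\log n)$ on $\mathbb Z_\ell^n$ uses the product structure and remains better than our general bound $O(\ell n^2\log\ell)$.

## VIII. Conclusions

We have solved the semiclassical Szegedy walk for every Markov chain, characterized its symmetry breaking, and proved that its averaged ranking converges. With a verified reset and random quantum times, it mixes in time proportional to the diameter on all non-negatively curved graphs of bounded degree and on weighted lattice John domains. On non-negatively curved graphs of arbitrary degree, the worst-case cost is $\min\{d\,\delta^{-1/2},\delta^{-1}\}$ up to a logarithmic factor.

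These speedups are relative to the underlying classical walk. Classical lifted chains designed from global knowledge of the graph can also mix quickly [22]. The protocols here use only the local operator $U$ and a few numerical parameters that set the scales.

Our mixing results concern uniform target distributions, and the curvature theorems assume equal edge weights. It would be interesting to extend them to general reversible chains, and to decide whether non-negative Ollivier curvature gives the same speedup.

## References

[1] M. Szegedy, Quantum speed-up of Markov chain based algorithms, *Proc. 45th FOCS*, 32–41 (2004).

[2] D. Aharonov, A. Ambainis, J. Kempe and U. Vazirani, Quantum walks on graphs, *Proc. 33rd STOC*, 50–59 (2001).

[3] P. C. Richter, Quantum speedup of classical mixing processes, *Phys. Rev. A* 76, 042306 (2007).

[4] S. Dhamapurkar and X.-H. Deng, Quantum walk mixing is faster than classical on periodic lattices, arXiv:2309.16352.

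[5] S. Dhamapurkar, Y. Dang, S. Wagh and X.-H. Deng, Quantum walks advantage on the dihedral group for uniform sampling problem, arXiv:2312.15693.

[6] B. Li and J. Lu, Speeding up quantum Markov processes through lifting, arXiv:2505.12187.

[7] S. Apers and L. Miclo, Quantum walks, the discrete wave equation and Chebyshev polynomials, arXiv:2402.07809.

[8] S. A. Ortega and M. A. Martin-Delgado, Discrete-time semiclassical Szegedy quantum walks, *Physica A* 625, 129021 (2023).

[9] S. A. Ortega and M. A. Martin-Delgado, Randomized SearchRank: A semiclassical approach to a quantum search engine, arXiv:2401.01554.

[10] Y. Cao, J. Lu and L. Wang, On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics, *Arch. Ration. Mech. Anal.* 247, 90 (2023).

[11] A. Eberle and F. Lörler, Non-reversible lifts of reversible diffusion processes and relaxation times, arXiv:2402.05041.

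[12] J. Sorci, Average mixing in quantum walks of reversible Markov chains, arXiv:2211.02037.

[13] P. Diaconis and L. Saloff-Coste, Nash inequalities for finite Markov chains, *J. Theoret. Probab.* 9, 459–510 (1996).

[14] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer (2014).

[15] D. Cushing, S. Liu and N. Peyerimhoff, Bakry–Émery curvature functions on graphs, *Canad. J. Math.* 72, 89–143 (2020).

[16] B. Klartag, G. Kozma, P. Ralli and P. Tetali, Discrete curvature and abelian groups, *Canad. J. Math.* 68, 655–674 (2016).

[17] Q. Guo, X. Huang and Y. C. Huang, Nonnegative Bakry–Émery curvature on bounded-degree graphs implies volume doubling and Poincaré inequalities, arXiv:2607.15522.

[18] F. Chung, Y. Lin and S.-T. Yau, Harnack inequalities for graphs with non-negative Ricci curvature, *J. Math. Anal. Appl.* 415, 25–32 (2014).

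[19] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS (2017).

[20] L. Diening, M. Růžička and K. Schumacher, A decomposition technique for John domains, *Ann. Acad. Sci. Fenn. Math.* 35, 87–114 (2010).

[21] A. Didi and E. Barkai, Measurement-induced quantum walks, *Phys. Rev. E* 105, 054108 (2022).

[22] S. Apers, A. Sarlette and F. Ticozzi, Simulation of quantum walks and fast mixing with classical processes, arXiv:1712.01609.
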